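\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PI}{\mathcal{PI}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{An elementary proof of the denominator theorem for preprojective cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{12cm}
{\footnotesize\textbf{Abstract.} A short proof is given of Zhu's theorem that, for any valued quiver without oriented cycles, the preprojective objects of the cluster category correspond bijectively to the preprojective cluster variables, with dimension vectors corresponding to denominators. The proof uses only the definition of mutation and the shape of the Auslander--Reiten triangles. The Laurent property of these variables and their periodicity in Dynkin type are proved along the way, and Dynkin diagrams need no separate treatment. The denominator formula with respect to an arbitrary cluster of finite type is obtained as an application.}
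\end{minipage}
\end{center}

\heading{1. Introduction}

Fomin and Zelevinsky showed that cluster variables are Laurent polynomials [FZ1], and that in finite type their denominators with respect to a bipartite seed are the almost positive roots [FZ2]. Cluster categories [BMRRT] explain these denominators as dimension vectors; for acyclic quivers see [BMRT], [CK]. For an arbitrary valued quiver without oriented cycles, Zhu [Z2, Theorem 4.4] considered the cluster variables $T^m(u_k)$ obtained from the initial ones by a Coxeter automorphism $T$. He proved that $\tau^mP_k[1]\mapsto T^m(u_k)$ is a bijection which turns dimension vectors into denominators. His proof is an induction based on the Laurent phenomenon and on a positivity test from [BMRT]. It has two extra cases for Dynkin diagrams, and for these diagrams it takes the bijection from [Z1]. Rupel and Stella [RS, Proposition 5] later determined the denominators of all cluster variables for an acyclic skew-symmetrizable seed, using Rupel's theorem that they are given by quantum cluster characters [Ru].

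\medskip

The aim of this paper is to prove Zhu's theorem, in full, without using any theorem on cluster algebras. We list the variables $T^m(u_k)$ as one sequence satisfying $x_tx_{t+n}=1+M_t$, where $M_t$ is a monomial in the intermediate terms, and make three observations.
\begin{enumerate}
\item Any $2n$ consecutive terms generate the same ring. This gives the Laurent property.
\item Denominator vectors and dimension vectors satisfy the same recurrence, so they are equal.
\item If $T^m(u_i)$ has the denominator of $u_j$, then $T^{-m}(u_j)$ is a unit of the Laurent polynomial ring, and this forces $T^m(u_i)=u_j$. This gives the bijection.
\end{enumerate}

Each of these has antecedents. The sequence is the generic frieze of [ARS]. The identity behind (1) is essentially that of Baur and Nasr-Isfahani [BN, Lemma 3.1], who combine it with the lower bound theorem to find generators of an acyclic cluster algebra. Here it is moved along the sequence, and it replaces the Laurent phenomenon. The recurrence for denominators in (2) is [FZ3, (7.7)], and bipartite seeds are treated in [FZ3, Section 10]. Its solutions are the tropical friezes of Guo [G]. They are related to Ringel's cluster-additive functions [Ri] in [G] and, for all symmetrizable Cartan matrices, in [CGL]. Our Lemma 3.1 is a statement of this kind, and a variant of [Z2, Lemma 3.7]; we verify it directly. The use of units in (3) is adapted from the proof by Geiss, Leclerc and Schr\"oer that cluster variables are irreducible [GLS]. The contribution of this paper is that these elementary steps suffice. In particular, step (3) removes the need for cluster characters or for the theory of finite type.

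\medskip

Section 2 fixes the notation and states the facts on cluster categories that are used. Section 3 gives the recurrence for dimension vectors. Section 4 contains the proof of the theorem, followed by the application to other clusters, which recovers [Z2, Proposition 4.8]. The results of [Z2] on the representation type of cluster-tilted algebras are independent of the theorem and are not considered here.

\heading{2. Preliminaries on cluster categories and cluster algebras}

Let $(\Gamma,\Omega)$ be a valued quiver without loops or oriented cycles, and let $H$ be the tensor algebra of a species of $(\Gamma,\Omega)$, finite dimensional over a field $K$. The vertices are numbered so that $1,\dots,n$ is an admissible sequence of sinks. Write $E_i$, $P_i$, $I_i$ for the simple, indecomposable projective and indecomposable injective modules. The dimension vector $\dimv M\in\Z^n$ records composition multiplicities, and $e_i=\dimv E_i$.

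For $i\ne j$ let $c_{ij}$ be the dimension over $\End E_j$ of the bimodule on the edge joining $i$ and $j$, and let $c_{ij}=0$ if there is no such edge. These are the valuations of $\Gamma$, denoted by $-a_{ij}$ in [Z2]. Thus $c_{ij}>0$ if and only if $c_{ji}>0$, and
\[
\rad P_i\cong\bigoplus_{j<i}P_j^{\,c_{ij}},\qquad I_i/E_i\cong\bigoplus_{j>i}I_j^{\,c_{ij}}.\tag{2.1}
\]
The vector $\dimv\rad P_i$ is supported on the indices $j<i$, and $\dimv I_i/E_i$ on the indices $j>i$.

\medskip

The cluster category $\C=D^b(H)/\tau^{-1}[1]$ is a Krull--Schmidt triangulated category with Auslander--Reiten triangles (AR-triangles), which are the images of those of $D^b(H)$. We use the following standard description; see [H, Chapter I], [K], [BMRRT, Section 1].
\begin{enumerate}
\item[(C1)] Up to isomorphism and without repetition, the indecomposable objects of $\C$ are the indecomposable $H$-modules and $P_1[1],\dots,P_n[1]$. The AR-translation $\tau$ is an autoequivalence isomorphic to $[1]$, and $I_i[-1]\cong\tau P_i\cong P_i[1]$.
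\item[(C2)] The AR-triangle ending at a non-projective indecomposable module is given by its almost split sequence in $\operatorname{mod}H$. The one ending at $P_i$ is
\[
P_i[1]\longrightarrow \rad P_i\oplus(I_i/E_i)[-1]\longrightarrow P_i\longrightarrow I_i.\tag{2.2}
\]
\end{enumerate}
Put $\gamma(M)=\dimv M$ for a module $M$ and $\gamma(P_i[1])=-e_i$, and extend $\gamma$ additively to all objects. The \emph{preprojective objects} are the members of the set of isomorphism classes
\[
\PI=\{\tau^mP_k[1]\mid m\in\Z,\ 1\le k\le n\}.
\]
They are the indecomposable preprojective and preinjective modules together with the $P_k[1]$. In [Z2] the Coxeter functor $C$, which acts on $\PI$ as $\tau$ does, is written in place of $\tau$.

\medskip

Let $\F=\mathbf{Q}(u_1,\dots,u_n)$. A seed consists of free generators $z_1,\dots,z_n$ of $\F$ and a skew-symmetrizable integer matrix $(b_{ij})$. Mutation at $z_k$ is the involution which replaces $z_k$ by
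\[
z_k^{-1}\Big(\prod_{b_{jk}>0}z_j^{\,b_{jk}}+\prod_{b_{jk}<0}z_j^{-b_{jk}}\Big),
\]
changes the signs of row $k$ and column $k$, and adds $\frac12(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)$ to every other entry $b_{ij}$. The clusters and cluster variables of the cluster algebra $\mathcal{A}_\Omega$ are those reached by mutations from $(u_1,\dots,u_n)$ with the matrix $b_{ji}=\sgn(j-i)\,c_{ij}$, $b_{ii}=0$.

For $0\ne x\in\F$ let $d_j(x)$ be the order of the pole of $x$ along $u_j=0$, a zero being counted negatively, and let $d(x)=(d_1(x),\dots,d_n(x))$. If $x$ lies in $L=\Z[u_1^{\pm1},\dots,u_n^{\pm1}]$, then $x=f/u^{d(x)}$ with an integer polynomial $f$ divisible by no $u_j$. We then call $u^{d(x)}$ the \emph{denominator} of $x$.

Let $\F_+$ be the set of quotients of nonzero polynomials with nonnegative coefficients. It is closed under sums, products and quotients, so it contains every cluster variable. No terms cancel when two such polynomials are added. Hence, for $x,y\in\F_+$,
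\[
d_j(xy)=d_j(x)+d_j(y),\qquad d_j(x+y)=\max(d_j(x),d_j(y)).\tag{2.3}
\]
In particular $d(1+x)=[d(x)]_+$, where $[v]_+$ is obtained from a vector $v$ by replacing its negative coordinates by $0$.

\heading{3. Dimension vectors in AR-triangles}

\stmt{Lemma 3.1.} \emph{If $\tau X\to N\to X\to\tau X[1]$ is an AR-triangle in $\C$, then}
\[
\gamma(\tau X)+\gamma(X)=[\gamma(N)]_+.
\]

\stmt{Proof.} If $X$ is a non-projective module, the triangle comes from an exact sequence of modules and the claim is clear. If $X=P_i$ or $X=P_i[1]$, the triangle is (2.2) or its shift, and (2.1) gives, respectively,
\[
\gamma(N)=\dimv\rad P_i-\sum_{j>i}c_{ij}e_j,\qquad
\gamma(N)=\dimv I_i/E_i-\sum_{j<i}c_{ij}e_j.
\]
In each difference the two terms have disjoint supports. So $[\gamma(N)]_+$ equals $\dimv P_i-e_i$ in the first case and $\dimv I_i-e_i$ in the second, as required. \done

We index the preprojective objects by a single integer, allowing repetitions:
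\[
X_{i-mn}=\tau^mP_i[1]\qquad(1\le i\le n,\ m\in\Z).
\]
The indices of $c_{ts}$ are from now on read modulo $n$. By (2.1) and (C1), the triangle (2.2) runs from $X_i$ to $X_{i+n}$ and has middle term $\bigoplus_{i<s<i+n}X_s^{c_{is}}$. Applying the powers of $\tau$ and then Lemma 3.1, we obtain
\[
\gamma(X_t)+\gamma(X_{t+n})=\Big[\sum_{t<s<t+n}c_{ts}\,\gamma(X_s)\Big]_+\qquad(t\in\Z).\tag{3.1}
\]

\heading{4. Preprojective cluster variables}

\stmt{Definition 4.1} [Z2]\textbf{.} Let $T_i$ be the involution of the field $\F$ which fixes $u_j$ for $j\neq i$ and satisfies
\[
T_i(u_i)\,u_i=1+\prod_{j\ne i}u_j^{c_{ij}}.\tag{4.1}
\]
The \emph{Coxeter automorphism} is $T=T_n\cdots T_1$, and the elements of
\[
\chi'=\{T^m(u_k)\mid m\in\Z,\ 1\le k\le n\}
\]
are the \emph{preprojective cluster variables}.

\medskip

In parallel with Section 3, put
\[
x_{i-mn}=T^m(u_i),\qquad M_t=\prod_{t<s<t+n}x_s^{c_{ts}}.
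\]

\stmt{Lemma 4.2.} \emph{Each $x_t$ is a cluster variable of $\mathcal{A}_\Omega$, and}
\[
x_tx_{t+n}=1+M_t\qquad(t\in\Z).\tag{4.2}
\]

\stmt{Proof.} The automorphism $T_n\cdots T_{i+1}$ fixes $u_1,\dots,u_i$. It sends $T_i(u_i)$ to $T(u_i)=x_{i-n}$, and $u_j$ to $T(u_j)=x_{j-n}$ for $j>i$. So it transforms (4.1) into (4.2) for $t=i-n$. The powers of $T$ give all other $t$.

Let $\Sigma_t$ consist of $(x_t,\dots,x_{t+n-1})$ and the matrix $b_{sr}=\sgn(s-r)\,c_{rs}$, where $t\le r,s<t+n$ and $b_{ss}=0$. Then $\Sigma_1$ is the initial seed. In $\Sigma_t$, column $t$ is nonnegative and row $t$ is nonpositive. Mutation at $x_t$ therefore replaces $x_t$ by $(1+M_t)/x_t=x_{t+n}$, and changes only the signs of this row and column. After the index $t$ is renamed $t+n$, the result is $\Sigma_{t+1}$. Thus every $\Sigma_t$ is a seed of $\mathcal{A}_\Omega$. \done

\stmt{Lemma 4.3.} \emph{Each $x_t$ lies in $L$.}

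\stmt{Proof.} Fix $t$ and let $R=\Z[x_{t-n+1},\dots,x_{t+n-1}]$. If $t-n<s<t$ and $c_{ts}>0$, then $x_t$ occurs in $M_s$ with the exponent $c_{st}>0$, so $M_s\in x_tR$. Hence, by (4.2),
\[
M_{t-n}M_t=\prod_{t-n<s<t}(x_sx_{s+n})^{c_{ts}}=\prod_{t-n<s<t}(1+M_s)^{c_{ts}}=1+x_tp
\]
for some $p\in R$. Adding $M_t$ or $M_{t-n}$ to both sides and dividing by $x_t$, we find
\[
x_{t-n}M_t=x_{t+n}+p,\qquad x_{t+n}M_{t-n}=x_{t-n}+p.
\]
Since $M_t,M_{t-n}\in R$, this shows $R[x_{t-n}]=R[x_{t+n}]$. As $t$ was arbitrary, any $2n$ consecutive terms generate the same ring $\Z[x_1,\dots,x_{2n}]$. This ring lies in $L$, because (4.2) produces $x_{n+1},\dots,x_{2n}$ in turn with divisions by $u_1,\dots,u_n$ only. \done

We can now prove [Z2, Theorem 4.4].

\stmt{Theorem 4.4.} \emph{For all $m\in\Z$ and $1\le k\le n$, the element $T^m(u_k)$ is a cluster variable of $\mathcal{A}_\Omega$, and it is a Laurent polynomial with denominator $u^{\gamma(\tau^mP_k[1])}$. The rule}
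\[
\phi(\tau^mP_k[1])=T^m(u_k)
\]
\emph{gives a well-defined bijection $\phi:\PI\to\chi'$, which sends $P_k[1]$ to $u_k$.}

\stmt{Proof.} By Lemmas 4.2 and 4.3, each $x_t$ is a cluster variable and lies in $\F_+\cap L$. Applying (2.3) to (4.2) gives
\[
d(x_t)+d(x_{t+n})=\Big[\sum_{t<s<t+n}c_{ts}\,d(x_s)\Big]_+.
\]
This is the recurrence (3.1). A solution is determined, in both directions, by $n$ consecutive terms, and $d(x_i)=-e_i=\gamma(X_i)$ for $1\le i\le n$. Therefore
\[
d(x_t)=\gamma(X_t)\qquad(t\in\Z),\tag{4.3}
\]
which is the assertion on denominators.

Since $\tau$ and $T$ are invertible, $\phi$ is well defined and bijective once we show that
\[
T^m(u_i)=u_j\iff\tau^mP_i[1]\cong P_j[1].
\]
If $T^m(u_i)=u_j$, then $\gamma(\tau^mP_i[1])=-e_j$ by (4.3), and $P_j[1]$ is the only indecomposable object with this vector.

Conversely, let $\tau^mP_i[1]\cong P_j[1]$. By (4.3), $T^m(u_i)=u_j\,f(u_1,\dots,u_n)$ for an integer polynomial $f$. Apply $T^{-m}$:
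\[
u_i=T^{-m}(u_j)\cdot f\big(T^{-m}(u_1),\dots,T^{-m}(u_n)\big).
\]
Both factors lie in $L$ by Lemma 4.3. So $T^{-m}(u_j)$ is a unit of $L$, that is, a Laurent monomial up to sign. The sign is positive because $T^{-m}(u_j)\in\F_+$. By (4.3) its vector $d$ is $\gamma(\tau^{-m}P_j[1])=\gamma(P_i[1])=-e_i$. Hence $T^{-m}(u_j)=u_i$. \done

\stmt{Corollary 4.5.} \emph{If $\Gamma$ is a Dynkin diagram, then $\phi(M)$ has denominator $u^{\dimv M}$ for every indecomposable $H$-module $M$, and $T$ has finite order.}

\stmt{Proof.} In this case $\PI$ is finite and contains all indecomposable objects. So $T$ permutes the finite set $\chi'$, which generates $\F$. \done

We finally change the cluster in which denominators are taken. For simply-laced diagrams, compare [CCS] and [BMR]. Let $V=V_1\oplus\dots\oplus V_n$ be a cluster tilting object: the $V_i$ are indecomposable and pairwise non-isomorphic, and $\Hom_\C(V,V[1])=0$. For an indecomposable object $M$, let $\gamma_V(M)=-e_i$ if $M\cong V_i[1]$ for some $i$, and otherwise let $\gamma_V(M)$ be the dimension vector of the $\End_\C V$-module $\Hom_\C(V,M)$. Its $i$-th coordinate is
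\[
\ell(V_i,M)=\begin{cases}-1&\text{if }M\cong V_i[1],\\ \text{the length of }\Hom_\C(V_i,M)\text{ over }\End_\C V_i&\text{otherwise.}\end{cases}
\]
This number is unchanged when $\tau$ is applied to both arguments. Moreover $\gamma_H=\gamma$, since $\Hom_\C(H,M)=M$ for every module $M$.

For the next statement only, we use the general Laurent phenomenon: each cluster variable is a Laurent polynomial with integer coefficients in each cluster [FZ1, Theorem 3.1].

\stmt{Proposition 4.6.} \emph{Suppose that all $V_i$ lie in $\PI$ and that the elements $y_i=\phi(V_i[1])$ form a cluster. Then, for every $M\in\PI$,}
\[
\phi(M)=f(y_1,\dots,y_n)/y^{\gamma_V(M)},
\]
\emph{where $f$ is an integer polynomial divisible by no $y_i$.}

\stmt{Proof.} Fix $i$, and let $\delta'$ be the order of the pole along $y_i=0$ in $\F=\mathbf{Q}(y_1,\dots,y_n)$. We must show that $\delta'(\phi(M))=\ell(V_i,M)$. Write $V_i=\tau^mP_k$ and put $\delta(x)=d_k(T^{-m}x)$. Theorem 4.4 gives
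\[
\delta(\phi(M))=d_k(\phi(\tau^{-m}M))=\ell(P_k,\tau^{-m}M)=\ell(V_i,M).
\]
Taking $M=V_j[1]$ shows that $\delta$ and $\delta'$ agree on $y_1,\dots,y_n$. Both obey the rules (2.3) on subtraction-free expressions in the $y_j$; for $\delta$ this holds because $T^{-m}(y_j)\in\F_+$. So they agree on all such expressions. These include $\phi(M)$, which is reached from $(y_1,\dots,y_n)$ by mutations. \done

\stmt{Remark 4.7.} For a Dynkin diagram every cluster arises in this way from a cluster tilting object [Z1, Theorem 4.7], and Proposition 4.6 becomes [Z2, Proposition 4.8]. As in the proof given there, $y_i$ is matched with $V_i[1]$.

\begin{thebibliography}{BMRRT}

\bibitem[ARS]{ARS} I.~Assem, C.~Reutenauer and D.~Smith. Friezes. Adv. Math. \textbf{225}, 3134--3165, 2010.

\bibitem[BMR]{BMR} A.~Buan, B.~Marsh and I.~Reiten. Denominators of cluster variables. {\tt arXiv:0710.4335}, 2007.

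\bibitem[BMRRT]{BMRRT} A.~Buan, B.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov. Tilting theory and cluster combinatorics. Adv. Math. \textbf{204}, 572--618, 2006.

\bibitem[BMRT]{BMRT} A.~Buan, B.~Marsh, I.~Reiten and G.~Todorov. Clusters and seeds in acyclic cluster algebras. Proc. Amer. Math. Soc. \textbf{135}, 3049--3060, 2007.

\bibitem[BN]{BN} K.~Baur and A.~Nasr-Isfahani. Cluster algebras generated by projective cluster variables. {\tt arXiv:2011.03720}, 2020.

\bibitem[CCS]{CCS} P.~Caldero, F.~Chapoton and R.~Schiffler. Quivers with relations and cluster tilted algebras. Algebr. Represent. Theory \textbf{9}, 359--376, 2006.

\bibitem[CGL]{CGL} P.~Cao, A.~de St.~Germain and J.-H.~Lu. Tropical friezes and cluster-additive functions via Fock--Goncharov duality and a conjecture of Ringel. {\tt arXiv:2311.17712}, 2023.

\bibitem[CK]{CK} P.~Caldero and B.~Keller. From triangulated categories to cluster algebras II. Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39}, 983--1009, 2006.

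\bibitem[FZ1]{FZ1} S.~Fomin and A.~Zelevinsky. Cluster algebras I: Foundations. J. Amer. Math. Soc. \textbf{15}, 497--529, 2002.

\bibitem[FZ2]{FZ2} S.~Fomin and A.~Zelevinsky. Cluster algebras II: Finite type classification. Invent. Math. \textbf{154}, 63--121, 2003.

\bibitem[FZ3]{FZ3} S.~Fomin and A.~Zelevinsky. Cluster algebras IV: Coefficients. Compos. Math. \textbf{143}, 112--164, 2007.

\bibitem[G]{G} L.~Guo. On tropical friezes associated with Dynkin diagrams. {\tt arXiv:1201.1805}, 2012.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer. Factorial cluster algebras. Doc. Math. \textbf{18}, 249--274, 2013.

\bibitem[H]{H} D.~Happel. Triangulated categories in the representation theory of finite dimensional algebras. London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge Univ. Press, 1988.

\bibitem[K]{K} B.~Keller. On triangulated orbit categories. Doc. Math. \textbf{10}, 551--581, 2005.

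\bibitem[Ri]{Ri} C.~M.~Ringel. Cluster-additive functions on stable translation quivers. J. Algebraic Combin. \textbf{36}, 475--500, 2012.

\bibitem[RS]{RS} D.~Rupel and S.~Stella. Some consequences of categorification. SIGMA \textbf{16}, 007, 2020.

\bibitem[Ru]{Ru} D.~Rupel. Quantum cluster characters for valued quivers. Trans. Amer. Math. Soc. \textbf{367}, 7061--7102, 2015.

\bibitem[Z1]{Z1} B.~Zhu. Applications of BGP-reflection functors: isomorphisms of cluster algebras. {\tt arXiv:math/0511384}, 2005.

\bibitem[Z2]{Z2} B.~Zhu. Preprojective cluster variables of acyclic cluster algebras. {\tt arXiv:math/0511706}, 2005.

\end{thebibliography}

\end{document}
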